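\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\scrG}{\mathscr{G}}
\newcommand{\scrL}{\mathscr{L}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Exit}{Exit}
\DeclareMathOperator{\Out}{Out}
\newcommand{\true}{\mathit{true}}
\newcommand{\false}{\mathit{false}}

\begin{document}

\title{Tight Bounds for Alternation Removal\\ in Streett and Muller Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
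Alternation removal turns an alternating automaton on infinite words into a nondeterministic one, and it contains complementation as a special case. Its cost is singly exponential for B\"uchi, parity and Rabin acceptance. For Streett acceptance, the known constructions are doubly exponential in the number $k$ of pairs, while the known lower bounds are singly exponential. We determine the cost for every Muller condition on transitions, up to a factor polynomial in the number $n$ of states and in the size of the Zielonka tree of the condition. For Streett automata with $k\ge2$ pairs the cost is $((\gamma+o(1))n)^{k!\,n}$ B\"uchi states, where $\gamma\approx1.667$. The second exponential persists for state-based acceptance and small alphabets: some alternating Streett automaton with $n+2k+3$ states has no nondeterministic equivalent with fewer than $(n!)^{k!}$ states, even under an arbitrary Muller condition. We also prove that nonemptiness is \textsc{ExpSpace}-complete for alternating Streett automata and for alternating Muller automata with an explicit table.
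\end{abstract}

\section{Introduction}
\label{sec:introduction}

An alternating automaton decides whether to accept a word by means of a game. One player, Eve, resolves the disjunctions in its transitions, and the other, Adam, resolves the conjunctions. Logical formulas translate easily into such automata. To test the result for emptiness, or to project away a variable, one usually converts it into a nondeterministic automaton. This step is called \emph{alternation removal}~\cite{MH84,MS95}.

Complementation is a special case. The dual of a nondeterministic automaton has only conjunctions and accepts the complement language, so removing alternation from the dual complements the original. When Eve can win without memory, the converse also holds: one guesses her moves and checks them with a complementation construction~\cite{DK08}. In this way the long study of complementation has settled alternation removal for B\"uchi, parity and Rabin automata, all at a singly exponential cost.

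Streett conditions, which express strong fairness, are outside the scope of this reduction, because Eve may need $k!$ memory states to satisfy $k$ pairs~\cite{DJW97}. Storing her memory in the alternating automaton leads to a doubly exponential construction. We show that the second exponential is necessary, and we derive this from a theorem that covers all Muller conditions.

\paragraph{Related Work.}
Miyano and Hayashi remove alternation from B\"uchi automata with $3^n$ states~\cite{MH84}, and Boker, Kupferman and Rosenberg proved a matching lower bound~\cite{BKR10}. B\"uchi complementation costs about $(0.76n)^n$ states, by results of Yan~\cite{Yan08} and Schewe~\cite{Sch09}. Cai and Zhang showed that Streett complementation costs $2^{\Theta(n\lg n+nk\lg k)}$ for $k=O(n)$ and $2^{\Theta(n^2\lg n)}$ for larger $k$~\cite{CZ11a,CZ11b}. Their lower bound is the starting point of this paper. Complementation under more general conditions is studied in~\cite{HLS24}.

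For alternating Streett automata, the failure of the reduction to complementation is pointed out in~\cite{BKLS20}. Appearance records~\cite{GH82,Saf92} give a parity automaton with about $k!\,n$ states, and hence an upper bound exponential in $k!\,n\lg(k!\,n)$. The best lower bound we know of is $2^{\Omega(nk\lg n)}$, inherited from Rabin complementation~\cite{CZL09}. It is singly exponential in the size of the automaton. Doubly exponential bounds and \textsc{ExpSpace}-hardness are known for the more succinct Emerson--Lei conditions, which are arbitrary Boolean formulas~\cite{SV89} (see also~\cite{FJPS26}).

\paragraph{Ranking.}
Rankings certify that all paths of a run graph behave well~\cite{Kla91,KV01}. Ours are nested along the Zielonka tree of the condition. Each records one level of the recursive decomposition of a Muller game~\cite{Zie98,DJW97}. Related rankings are used to solve Streett and Emerson--Lei games on finite graphs~\cite{PP06,HJP26}. To obtain a small automaton we combine them with three known devices: breakpoints~\cite{MH84}, tight rankings~\cite{FKV06}, and Schewe's method of checking one rank at a time~\cite{Sch09}.

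\paragraph{Full Automaton and Fooling Set.}
For the lower bound we use a full automaton~\cite{SS78,Yan08}, in which every possible transition table is a letter. In the fooling argument of Michel~\cite{Mic88,Lod99}, one attaches an accepted word to each ranking and shows that mixtures of two such words are rejected. This is false for some pairs of our rankings. We therefore attach a second, \emph{idle} letter to each ranking, which respects the ranking but lets Adam stall. Our central lemma says that for any two distinct rankings on the same states, Adam can exploit the idle letter of one against the letters of the other. It follows that almost nothing stored by the construction can be discarded.

\paragraph{Our Results.}
Let $\cost(\calF,n)$ be the number of B\"uchi states needed, in the worst case, for an $n$-state alternating automaton with the Muller condition $\calF$ on its transitions. We define an explicit weighted count of rankings $K(\calF,n)$ and prove (Theorem~\ref{thm:main})
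\[
\frac{K(\calF,n)}{2n+2}\ \le\ \cost(\calF,n)\ \le\ 7nz\,K(\calF,n),
\]
where $z$ is the size of the Zielonka tree of $\calF$. The familiar quantities $3^n$ and $(0.76n)^n$ arise as the two smallest cases. For a fixed condition the cost is $2^{\mu n\lg n+O(n)}$, with an integer $\mu$ read off the tree (Corollary~\ref{cor:mu}).

For the Streett condition with $k\ge2$ pairs the cost is (Theorem~\ref{thm:streett})
\[
\big((\gamma+o(1))\,n\big)^{k!\,n},\qquad \gamma=\frac1{e\ln(2\cos(2\pi/7))}\approx1.667,
\]
uniformly in $k$. For automata with acceptance on states, the cost is $2^{\Theta(k!\,n\lg n)}$ when $k\le n/4$ and $2^{2^{\Theta(n\lg n)}}$ when $k$ is larger. These last lower bounds use alphabets of linear size, and they hold even if the output may use any Muller condition (Theorem~\ref{thm:state}).

Finally, no algorithm for nonemptiness can avoid the extra exponential. The problem is in \textsc{PSpace} for alternating Rabin automata, by the singly exponential translation. We show that it is \textsc{ExpSpace}-complete for Streett automata and for Muller automata with an explicit table (Theorem~\ref{thm:expspace}).

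\paragraph{Paper Organization.}
Section~\ref{sec:preliminaries} fixes the terminology. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the two general bounds. Section~\ref{sec:streett} treats Streett automata, Section~\ref{sec:nonemptiness} treats nonemptiness, and Section~\ref{sec:conclusion} lists what remains open. The appendix contains the proofs of two technical lemmas.

\section{Preliminaries}
\label{sec:preliminaries}

\paragraph{Conditions and Zielonka Trees.}
Let $C$ be a finite set of colors. A \emph{Muller condition} is a family $\calF\subseteq2^C$. Its members are \emph{accepting}, and the other subsets of $C$ are \emph{rejecting}. We exclude the families $\emptyset$ and $2^C$, for which a subset construction suffices. The \emph{children} of an accepting set are its maximal rejecting subsets, and the children of a rejecting set are its maximal accepting subsets. A set without children is a \emph{leaf}. Thus a subset of $D$ that lies in no child of $D$ has the same status as $D$. Unfolding the child relation from $C$ gives the \emph{Zielonka tree}~\cite{Zie98,DJW97}, whose number of nodes we denote by $z$.

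We write $[1..k]$ for $\{1,\dots,k\}$. The \emph{Streett condition} with $k$ pairs has colors $g_i,b_i$ for $i\in[1..k]$. It accepts $D$ if $g_i\in D$ implies $b_i\in D$ for all $i$. Its complement is the \emph{Rabin condition}.

\paragraph{$\Delta$-Games.}
Let $Q$ be a set of $n\ge1$ states. An \emph{outcome} is a pair $(c,q)\in2^C\times Q$. A \emph{$\Delta$-game of type $D\subseteq C$} has a set of vertices $V\subseteq Q\times\bbN$, with levels $V_t=\{q\mid(q,t)\in V\}$. Each vertex $(q,t)$ has a family of \emph{options}, which are subsets of $2^D\times V_{t+1}$. At $(q,t)$, Eve picks an option and Adam picks an outcome $(c,q')$ in it. The colors in $c$ are emitted and the play moves to $(q',t+1)$. A player who cannot pick loses. Eve wins an infinite play if the set of colors emitted infinitely often is accepting.

From each vertex one of the players has a winning strategy, since the winning condition is Borel~\cite{Mar75}. Adding options, or deleting outcomes from options, can only help Eve.

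\paragraph{Automata.}
An \emph{alternating automaton} $\calA=\langle\Sigma,Q,q_0,\delta,\calF\rangle$ assigns to each state $q$ and letter $a$ a positive Boolean formula $\delta(q,a)$ over outcomes, possibly $\true$ or $\false$. A word $w\in\Sigma^\omega$ defines a $\Delta$-game on $Q\times\bbN$, in which the options at $(q,t)$ are the sets that satisfy $\delta(q,w(t))$. The word belongs to $\scrL(\calA)$ if Eve wins from $(q_0,0)$. The automaton is \emph{state-based} if the colors of each outcome are determined by its state. The usual Streett automata, with pairs $\langle G(i),B(i)\rangle$ of sets of states, are of this kind.

A \emph{B\"uchi automaton} means below a nondeterministic automaton whose runs must visit a set of accepting states infinitely often. We let $\cost(\calF,n)$ be the least $m$ such that every $n$-state alternating automaton with condition $\calF$, over any finite alphabet, has an equivalent B\"uchi automaton with at most $m$ states.

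\section{Upper Bound}
\label{sec:upper}

We first define rankings. We then characterize Eve's wins by sequences of rankings, and build a B\"uchi automaton that guesses such a sequence.

\begin{definition}[Ranking]
\label{def:ranking}
Let $D\subseteq C$ and $X\subseteq Q$. A \emph{ranking $f$ of type $D$} with \emph{domain} $X$ is defined by recursion on $D$.
\begin{enumerate}
\item If $D$ is accepting, with children $D_1,\dots,D_m$ $(m\ge0)$, then $f$ is a tuple $(f_1,\dots,f_m)$, where $f_j$ is a ranking of type $D_j$ with domain $X$.
\item If $D$ is rejecting, then $f$ partitions $X$ into \emph{blocks} $R_0,\dots,R_{2r}$ $(r\ge0)$. Even blocks may be empty, but odd blocks may not. For each odd $i$, it also specifies a child $D_i$ of $D$ and a ranking $f_i$ of type $D_i$ with domain $R_i$. The states in $R_i$ have \emph{rank} $i$.
\end{enumerate}
\end{definition}

The \emph{shape} of $f$ is the tree of types and block positions that remains when all sets of states are erased. The recursion ends at two kinds of positions, which we call \emph{cells}: accepting leaves, and even blocks. Even blocks are also called \emph{zones}. The type of a cell is the type of the subranking in which it occurs, and $f[Z]$ is the set of states that $f$ puts in the cell $Z$. Every state of the domain lies in at least one cell. A zone is \emph{terminal} if its type is a leaf.

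Let $\calD$ be the set of rankings of type $C$, with all possible domains. Let $\lambda(f)$ be the largest size of $f[Z]$ over the terminal zones $Z$, or $0$ if there is none. Put
\[
K(\calF,n)=\sum_{f\in\calD}2^{\lambda(f)} .
\]

\begin{example}[Rankings]
\label{ex:rankings}
For the B\"uchi condition, $C=\{c\}$ and $\calF=\{C\}$. Each domain $X$ carries one ranking, with $\lambda=|X|$, so $K=3^n$. For the co-B\"uchi condition $\calF=\{\emptyset\}$, we obtain essentially the tight rankings of~\cite{FKV06}. For the Rabin condition, make each state an odd block of its own and let it follow a branch of the tree. This gives $n!\,(k!)^n$ rankings, which are the $Q$-rankings of~\cite{CZ11a}. For the Streett condition the tree branches at the accepting nodes, and one ranking can carry a separate linear order of $Q$ on each of the $k!$ branches.
\end{example}

The subrankings of $f\in\calD$ at a given node of the Zielonka tree have disjoint domains, which are nonempty if there are several of them. So there are at most $n$ of them, with at most $n$ odd blocks in total. Hence $f$ has at most $2nz$ zones. It has at least one, since $C$ is not a leaf. Moreover, $f$ is determined by recording, for each node and each state, whether the state occurs there and with which rank. Therefore
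\begin{equation}
\label{eq:crude}
2^n\le|\calD|\le K(\calF,n)\le2^n(2n+2)^{nz}.
\end{equation}

Next we list the outcomes that count as progress out of a cell $Z$. In the notation of Definition~\ref{def:ranking}, write $R_{<i}=R_0\cup\dots\cup R_{i-1}$ and let
\[
\Exit(Z,f)=
\begin{cases}
\emptyset & \text{if $D$ is an accepting leaf,}\\
\big((2^D\setminus2^{D_j})\times X\big)\cup\Exit(Z,f_j) & \text{if $D$ is accepting and $Z$ is a cell of $f_j$,}\\
2^D\times R_{<i} & \text{if $D$ is rejecting and $Z$ is the zone $R_i$,}\\
(2^D\times R_{<i})\cup\Exit(Z,f_i) & \text{if $D$ is rejecting and $Z$ is a cell of $f_i$.}
\end{cases}
\]
For a cell $Z$ of type $D'$ and a set $Y\subseteq f[Z]$, let
\[
\Out(Z,f,Y)=\Exit(Z,f)\cup(2^{D'}\times Y).
\]

\begin{definition}[Certificate]
A \emph{certificate} for a $\Delta$-game of type $D$ consists of a level $t_0$, rankings $f_t$ $(t\ge t_0)$ of type $D$ with a common shape and with domains $X_t\subseteq V_t$, and numbers $d_Z(q,t)\in\bbN$ for all zones $Z$ and all $q\in f_t[Z]$. For each cell $Z$ and each $q\in f_t[Z]$, the vertex $(q,t)$ must have an option contained in $\Out(Z,f_{t+1},Y)$, where
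\[
Y=\begin{cases}
f_{t+1}[Z]&\text{if $Z$ is an accepting leaf,}\\
\{q'\in f_{t+1}[Z]\mid d_Z(q',t+1)<d_Z(q,t)\}&\text{if $Z$ is a zone.}
\end{cases}
\]
\end{definition}

\begin{lemma}[Certificate]
\label{lem:certificate}
If a $\Delta$-game has a certificate, then Eve wins from every $(q,t)$ with $t\ge t_0$ and $q\in X_t$. Conversely, if Eve wins from every vertex, then there is a certificate with $X_t=V_t$ for all $t\ge t_0$.
\end{lemma}

The proof is in the appendix.

\begin{theorem}
\label{thm:upper}
$\cost(\calF,n)\le7nz\,K(\calF,n)$.
\end{theorem}

\begin{proof}
Given $\calA$, fix a cyclic order on the zones of each shape. The states of the B\"uchi automaton $\calB$ are the sets $S\subseteq Q$ and the triples $(f,Z,O)$, where $f\in\calD$, $Z$ is a zone of $f$, and $O\subseteq f[Z]$. The initial state is $\{q_0\}$. The accepting states are the triples with $O=\emptyset$.

On a letter $a$, the automaton may move from $S$ to $S'$, or to any $(f,Z,\emptyset)$ with domain $S'$, if $2^C\times S'$ satisfies $\delta(q,a)$ for all $q\in S$. It may move from $(f,Z,O)$ to $(f',Z',O')$ if $f$ and $f'$ have the same shape, $\Out(W,f',f'[W])$ satisfies $\delta(q,a)$ for all cells $W$ and all $q\in f[W]$, and one of the following holds.
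\begin{enumerate}
\item[(a)] $O=\emptyset$, $Z'$ is the zone after $Z$, and $O'=f'[Z']$.
\item[(b)] $O\ne\emptyset$, $Z'=Z$, and $\Out(Z,f',O')$ satisfies $\delta(q,a)$ for all $q\in O$.
\end{enumerate}

Suppose that $\calA$ accepts $w$. Restrict its game to Eve's winning region $V$ and to the options that lead only into $V$. She still wins from every vertex, so Lemma~\ref{lem:certificate} gives a certificate, and we may take $t_0\ge1$. The run of $\calB$ visits $V_t$ for $0<t<t_0$, and then follows the rankings $f_t$. In case~(b) it takes for $O'$ the states of $f_{t+1}[Z]$ whose value of $d_Z$ is below the maximum on $O$. This maximum decreases until $O$ is empty, so the run is accepting.

Conversely, take an accepting run, with triples $(f_t,Z_t,O_t)$. A \emph{phase} of $Z$ starts just after a transition~(a) with $Z'=Z$, and ends as soon as $O_t=\emptyset$. Every zone has infinitely many phases. Give each $q\in f_t[Z]$ a deadline. If $Z_t=Z$ and $q\in O_t$, it is the end of the current phase. Otherwise it is the end of the first phase of $Z$ that starts after $t$. Let $d_Z(q,t)$ be the deadline minus $t$. In the first case, all states of $O_{t+1}$ have the same deadline as $q$. In the second, no state of $f_{t+1}[Z]$ has a later one. So the transitions provide a certificate. The subset part of the run lets Eve force the play into its domain, and $\calA$ accepts $w$.

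It remains to count. Write $K=K(\calF,n)$. At most $2nzK$ triples have $Z$ terminal or $f[Z]$ empty. For any other triple, let $q$ be the least state of $f[Z]$ in a fixed order, and replace the zone $Z$ by the three blocks
\[
O\setminus\{q\},\qquad\{q\},\qquad f[Z]\setminus(O\cup\{q\}),
\]
with a fixed choice of child and subranking for the middle one. The triple is determined by the new ranking, one of its zones, and whether $q\in O$. So there are at most $4nz|\calD|$ such triples. By~\eqref{eq:crude}, the number of states is at most $2^n+6nzK\le7nzK$.
\end{proof}

\section{Lower Bound}
\label{sec:lower}

The plan is to assign to each ranking $f$ a set of about $2^{\lambda(f)}$ states of an arbitrary B\"uchi automaton for the language of the full automaton. Lemma~\ref{lem:many} finds these states. Lemma~\ref{lem:separation} is used to show that different rankings receive disjoint sets.

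\begin{definition}[Full Automaton]
The automaton $\calA_n$ has state set $Q$, an arbitrary initial state, and condition $\calF$. A letter is any assignment of a family of options, that is, of sets of outcomes, to each state. The formula $\delta(q,a)$ is the disjunction, over the options that $a$ assigns to $q$, of the conjunction of their outcomes.
\end{definition}

Eve gains nothing from larger sets, so we let her choose among the assigned options only.

\begin{definition}[Letters of a Ranking]
Let $f$ be a ranking of any type. The letters $\sigma_f$ and $\tau_f$ give each state $q$ one option for each cell $Z$ with $q\in f[Z]$. This option is $\Out(Z,f,Y)$, where $Y$ is as follows.
\[
\begin{array}{c|ccc}
 & \text{accepting leaf} & \text{nonterminal zone} & \text{terminal zone}\\ \hline
\sigma_f & f[Z] & f[Z] & \emptyset\\
\tau_f & f[Z] & \emptyset & \emptyset
\end{array}
\]
\end{definition}

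Let $f$ have type $D$ and domain $X$, and let $q\in X$. By the definition of $\Exit$, Adam has the following moves at $q$ in both letters, whichever option Eve picks.
\begin{enumerate}
\item[(M1)] If $D$ is accepting, he can go to any state of $X$ and emit $D$.
\item[(M2)] If $D$ is rejecting, he can go to any state of smaller rank and emit $D$.
\item[(M3)] If $D$ is rejecting and $q$ has odd rank $i$, he can go to any state of $R_i$ and emit $D_i$.
\end{enumerate}
The letter $\sigma_f$ gives him one more.
\begin{enumerate}
\item[(M4)] If $D$ is rejecting and not a leaf, and $q$ has even rank $i$, he can go to any state of $R_i$ and emit $D$.
\end{enumerate}

\begin{lemma}[Separation]
\label{lem:separation}
Let $f\ne f'$ be rankings with the same type $D$ and the same domain $X$. After exchanging $f$ and $f'$ if necessary, the following holds. On every word of $\{\sigma_f,\tau_{f'}\}^\omega$ in which both letters occur infinitely often, Adam wins from some state of $X$.
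\end{lemma}

\begin{proof}
We use induction on $|D|$. A leaf has only one ranking with domain $X$, so $D$ is not a leaf. The words in question are closed under suffixes. Hence the induction hypothesis gives Adam a winning state at every position of the word.

Suppose that $D$ is accepting. Choose $j$ with $f_j\ne f'_j$, and order the two rankings as the hypothesis requires for $f_j,f'_j$. As long as Eve picks cells of the $j$-th component, her option contains the corresponding option of $\sigma_{f_j}$ or $\tau_{f'_j}$, and Adam follows his winning strategy for those letters. Suppose that she picks a cell of another component $l$. Since $D_j\not\subseteq D_l$, he can emit $D_j$ and go to any state of $X$. He goes to a winning state for the remaining word and starts afresh. All emitted colors lie in $D_j$. If he starts afresh infinitely often, the recurring colors form the rejecting set $D_j$. Otherwise he eventually follows one winning strategy.

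Suppose now that $D$ is rejecting, and first that $f$ and $f'$ have the same blocks. Then they differ on some odd block $R_i$. If they assign it different children $D_i\ne D'_i$, Adam stays at a state of $R_i$ by~(M3). The recurring colors form $D_i\cup D'_i$, which is rejecting by the maximality of $D_i$. If the children agree, then $f_i\ne f'_i$, and he plays inside $R_i$ by the induction hypothesis.

Finally, suppose that the blocks $R_i$ of $f$ and $R'_i$ of $f'$ differ. Regard missing blocks as empty, and let $s$ be least with $R_s\ne R'_s$. Exchange the rankings so that there is a state $q\in R_s\setminus R'_s$. Its rank in $f'$ exceeds $s$. Let $o$ be the odd member of $\{s,s+1\}$. The block $R'_o$ then exists, so it contains a state $p$. By the choice of $s$, the rank of $p$ in $f$ is at least $s$.

Adam starts at $p$. He goes to $q$ on every $\sigma_f$ and to $p$ on every $\tau_{f'}$. By (M2)--(M4), these moves are available from both $p$ and $q$. If $s$ is even, he can emit $D$ on every $\sigma_f$. If $s$ is odd, he can emit $D$ whenever he goes from $q$ to $p$. In both cases the recurring colors form the rejecting set $D$.
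\end{proof}

Call $f\in\calD$ \emph{open} if $C$ is accepting or the last block $R_{2r}$ of $f$ is empty. Let $f$ be open, with domain $X$. Fix a terminal zone $Z_f$ whose content $A=f[Z_f]$ has size $\lambda(f)$. If there is no terminal zone, put $A=\emptyset$.

For a partial injection $\theta$ of $A$ into itself, obtain $\sigma_f^\theta$ and $\tau_f^\theta$ from $\sigma_f$ and $\tau_f$ by adding the outcome $(\emptyset,\theta(q))$ to the option of $Z_f$ at $q$, whenever $\theta(q)$ is defined. We call these the \emph{$f$-letters}, and we call the letters $\sigma_f^\theta$ \emph{idle}. Applying the successive maps $\theta$ of a word to a state of $A$, for as long as they are defined, gives a \emph{track}.

Let $\iota_X$ be the letter that gives every state the single option $\{\emptyset\}\times X$. Openness has the following consequence.
\begin{enumerate}
\item[(M5)] If $u$ is a finite word of $f$-letters and $q\in X$, Adam can force the play on $\iota_Xu$ to end in $q$.
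\end{enumerate}
This is clear if $u$ is empty, and it follows from~(M1) if $C$ is accepting. Otherwise he enters the highest odd block, stays there, and goes to $q$ on the last letter.

\begin{lemma}
\label{lem:many}
Let $\calB$ be a B\"uchi automaton for $\scrL(\calA_n)$, and let $f$ be open with domain $X$. There is a set $P_f$ of at least $2^{\lambda(f)}/(n+1)$ states of $\calB$ such that each $p\in P_f$
\begin{enumerate}
\item is reached from an initial state by $\iota_X$ followed by $f$-letters,
\item lies on a cycle labeled by idle $f$-letters, and
\item lies on a cycle labeled by $f$-letters that visits an accepting state.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\calB$ have $m$ states and let $a=|A|$. Choose a nonempty word $y$ of idle letters whose maps are permutations of $A$, such that every permutation of $A$ is the product along some prefix of $y$, and the whole product is the identity. Let $\theta_i$ be the identity on $A$ with its $i$-th element removed from the domain. Put
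\[
w=\iota_X\,\big(y^m\tau_f^{\theta_1}\,y^m\tau_f^{\theta_2}\cdots y^m\tau_f^{\theta_a}\big)^\omega ,
\]
or $w=\iota_X(y^m\tau_f)^\omega$ if $a=0$. Every track in $w$ is finite. The constant sequence $f$ is therefore a certificate from level $1$: for $d_{Z_f}$ take the remaining length of the track, and for the other zones take the distance to the next $\tau$-letter. So $\calB$ has an accepting run on $w$. Let $\Gamma$ be the strongly connected graph of the transitions that this run takes infinitely often. All states of $\Gamma$ have properties 1 and~3.

Consider the graph on pairs $(p,q)$, with $p$ in $\Gamma$ and $q\in A$, that has an edge $(p,q)\to(p',\theta(q))$ for each transition $p\to p'$ of $\Gamma$ whose map $\theta$ is defined at $q$. We claim that no cycle of this graph visits an accepting state of $\calB$.

Otherwise $\calB$ accepts a word $\iota_Xuv^\omega$, with $u,v$ made of $f$-letters, such that $v^\omega$ has an infinite track. Adam reaches the start of the track by~(M5), and he follows it. If Eve picks the cell $Z_f$ at $q$, he emits $\emptyset$. Suppose that she picks another cell. Both cells contain $q$, so they lie in different components of some subranking of accepting type. Adam can then go to $\theta(q)$ and emit the type of the component containing $Z_f$. The types he emits are rejecting and lie on one branch of the Zielonka tree. The empty set is rejecting too, as it is contained in a rejecting leaf. So the emitted sets form a chain of rejecting sets, and Adam wins. This contradiction proves the claim.

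Let $e_p(q)$ be the largest number of edges entering accepting states on a path from $(p,q)$. By the claim, it is finite. It does not increase along an edge, and it decreases along an edge that enters an accepting state.

In each sufficiently late factor $y^m$, the run repeats a state at two boundaries of copies of $y$. Let $p_1,p_2,\dots$ be such states in successive factors. Between $p_i$ and $p_{i+1}$, all tracks but one return to their starting points. Hence $e_{p_{i+1}}(q)\le e_{p_i}(q)$ for all $q$ but one, and for infinitely many $i$ these inequalities are strict. Suppose that each $e_{p_i}$ takes some value $v_i$ on at least $a/2+1$ states. Two such sets share at least two states. Thus $v_{i+1}\le v_i$ for all $i$, strictly for infinitely many $i$, which is impossible.

So some $e_{p_i}$ takes each value at most $\lceil a/2\rceil$ times. The number of its rearrangements by permutations of $A$ is a multinomial coefficient with parts at most $\lceil a/2\rceil$. It is therefore at least $\binom a{\lfloor a/2\rfloor}\ge2^a/(n+1)$.

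Let $P_f$ be the set of states on the cycle at $p_i$ that reads a power of $y$. They have property~2. Every track closes up along this cycle, so $e$ is constant on it. Hence the state $p$ reached by a prefix of $y$ with product $\theta$ satisfies $e_p\circ\theta=e_{p_i}$. Every rearrangement of $e_{p_i}$ thus occurs as $e_p$ for some $p\in P_f$, which gives the bound.
\end{proof}

\begin{theorem}
\label{thm:main}
For every Muller condition $\calF$ and every $n\ge1$,
\[
\frac{K(\calF,n)}{2n+2}\le\cost(\calF,n)\le7nz\,K(\calF,n).
\]
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{thm:upper}. Let $\calB$ accept $\scrL(\calA_n)$. We show that the sets $P_f$ are pairwise disjoint. Suppose that $p\in P_f\cap P_{f'}$, where $f\ne f'$ are open and have domains $X$ and $X'$.

If $X\ne X'$, we may assume that there is a state $q\in X\setminus X'$. By properties 1 and~3, $\calB$ accepts a word $\iota_Xu(v')^\omega$, where $u$ consists of $f$-letters and $v'$ of $f'$-letters. But Adam can end $u$ in $q$, where Eve then has no option.

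If $X=X'$, order the two rankings as in Lemma~\ref{lem:separation}. Now $\calB$ accepts a word $\iota_Xu(vv')^\omega$, where $u$ and $v'$ are as before and $v$ is a nonempty word of idle $f$-letters. The options of an idle $f$-letter contain those of $\sigma_f$, and the options of an $f'$-letter contain those of $\tau_{f'}$. So Adam wins on $(vv')^\omega$ from some state of $X$, and he can reach that state by~(M5). Both cases are contradictory.

It follows that $\calB$ has at least $\frac1{n+1}\sum_{f\text{ open}}2^{\lambda(f)}$ states. If $f$ is not open, remove the least state from its last block and append it as a new odd block, with a fixed child and subranking, followed by an empty zone. This is an injection into the open rankings. It does not decrease $\lambda$, because $C$ is not a leaf. So the open rankings contribute at least half of $K(\calF,n)$.
\end{proof}

For the Rabin condition, each accepting node has one child. Each state then lies in at most one cell, and the letters used above contain no disjunction. In that case the proof is a lower bound for Streett complementation.

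To find the leading term in general, define $\mu(D)=0$ for a leaf $D$. For any other set, let $\mu(D)$ be the sum of the values of its children if $D$ is accepting, and the maximum of $1$ and these values if $D$ is rejecting.

\begin{corollary}
\label{cor:mu}
For fixed $\calF$, we have $\lg\cost(\calF,n)=\mu(C)\,n\lg n+O(n)$.
\end{corollary}

\begin{proof}
Let $N_D(x)$ be the number of rankings of type $D$ with a given domain of size $x$. Since $N_C(n)\le K(\calF,n)\le4^n\max_{x\le n}N_C(x)$, it suffices to show by induction that
\[
(x!)^{\mu(D)}\le N_D(x)\le(x!)^{\mu(D)}2^{O(x)}.
\]
This is immediate for leaves, and for accepting sets, where the numbers multiply. Let $D$ be rejecting and not a leaf. The lower bound comes either from $x$ singleton odd blocks or from a single odd block. For the upper bound, there are $2^{O(x)}$ choices of block sizes and children. A choice with odd blocks of sizes $h_i$ gives at most $x!\prod_i(h_i!)^{\mu(D)-1}2^{O(x)}$ rankings, and $\prod_ih_i!\le x!$.
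\end{proof}

If $\emptyset$ is accepting, then so are all leaves, and $\mu(C)$ coincides with the memory number of Dziembowski, Jurdzi\'nski and Walukiewicz~\cite{DJW97}. Each memory state that Eve may need then costs a factor of about $n!$.

\section{Streett Automata}
\label{sec:streett}

We first evaluate Theorem~\ref{thm:main} for the Streett condition. We then give a direct lower bound for state-based automata.

\paragraph{The Number of Rankings.}
In the Zielonka tree, an accepting node consists of some complete pairs $\{g_i,b_i\}$. Each of its children omits one $b_i$, and has a single child, which omits $g_i$ as well. So $z\le6\,k!$, and no zone is terminal. Let $S_k(x)$ be the number of rankings of type $C$ with a given domain of size $x$. Put
\[
\rho=\ln\big(2\cos(2\pi/7)\big)=0.2207\ldots,\qquad P(x)=x!\,\rho^{-x}.
\]

\begin{lemma}[Counting]
\label{lem:counting}
There is a constant $\alpha>0$ such that $(\alpha P(x))^{k!}\le S_k(x)\le P(x)^{k!}$ for all $k\ge2$ and $x\ge0$.
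\end{lemma}

The proof is in the appendix.

\begin{theorem}
\label{thm:streett}
For the Streett condition $\calF$ with $k\ge2$ pairs, $\cost(\calF,n)=((\gamma+o(1))n)^{k!\,n}$, where $\gamma=1/(e\rho)$ and the term $o(1)$ tends to $0$ as $n\to\infty$, uniformly in $k$.
\end{theorem}

\begin{proof}
We have $K(\calF,n)=\sum_x\binom nxS_k(x)$. Also $P(x)\le P(n)$ and $\binom nxP(x)/P(n)=\rho^{n-x}/(n-x)!$. Lemma~\ref{lem:counting} thus gives
\[
(\alpha P(n))^{k!}\le K(\calF,n)\le e^\rho P(n)^{k!}.
\]
Apply Theorem~\ref{thm:main}, take roots of order $k!\,n$, and use Stirling's formula.
\end{proof}

\paragraph{A State-Based Family.}
Cai and Zhang associate $k$ parallel paths with a permutation $\pi$ of $[1..k]$. The $i$-th path visits $g_{\pi(i)}$ and all $b_{\pi(j)}$ with $j>i$~\cite{CZ11a}. Paths of a single permutation violate the Streett condition, while paths of two permutations can be combined to satisfy it. We let Adam choose the permutation and Eve the path. To win, Adam must then settle on one permutation, although the automaton never stores it. This lets one set of states carry $k!$ independent computations.

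\begin{definition}[The Automaton $\calS$]
Let $|Q|=n$ and $Q_+=Q\cup\{q_*\}$. The states of $\calS$ are those of $Q_+$, two states $s$ and $t$, and $g_i,b_i$ for $i\in[1..k]$. The initial state is $q_*$, and the pairs are $G(i)=\{g_i\}$ and $B(i)=\{b_i\}$. The letters are listed below, with $q\in Q_+$ and $i,j\in[1..k]$. All unlisted transitions are self-loops.
\[
\begin{array}{lll}
\mathit{start}: & q_*\to\bigwedge_{q'\in Q}q' & \\
\mathit{in}(q): & q\to s & s\to\true\\
\mathit{try}: & s\to s\wedge t & \\
\mathit{pair}(j): & t\to t\vee g_j & g_i,b_i\to b_j\\
\mathit{out}(q): & t\to q & g_i,b_i\to q\\
\mathit{out}^{!}(q): & t\to\false & g_i,b_i\to q
\end{array}
\]
\end{definition}

So $\calS$ has $n+2k+3$ states and $3n+k+5$ letters. For a permutation $\pi$, the \emph{offer} $(\pi,q)$ is the word
\[
\mathit{try}\ \mathit{pair}(\pi(1))\cdots\mathit{pair}(\pi(k))\ \mathit{out}(q).
\]
We call $\pi$ its \emph{label}. The \emph{marked} offer $(\pi,q)$ ends in $\mathit{out}^!(q)$ instead. A \emph{round at $q$} is $\mathit{in}(q)$ followed by a list of offers.

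A round at $q$ does not affect a play that is in another state of $Q_+$. If the play is in $q$, Adam must take one offer $(\pi,q')$, or else he loses when the next round starts. Eve then picks $i\in[1..k]$, and the play visits $g_{\pi(i)},b_{\pi(i+1)},\dots,b_{\pi(k)}$ and ends in $q'$. On an unmarked offer she may also \emph{pass}, reaching $q'$ without visiting any $g_j$ or $b_j$. A \emph{$\pi$-path} is a way of traversing a sequence of rounds in which Adam takes an offer whenever he must, and always one with label $\pi$.

\begin{lemma}
\label{lem:offers}
Let $w$ consist of $\mathit{start}$ followed by infinitely many rounds. If no $\pi$-path, for any $\pi$ and from any round on, takes infinitely many marked offers, then $w\in\scrL(\calS)$. If some $\pi$-path that starts in $Q$ at the first round takes infinitely many marked offers, then $w\notin\scrL(\calS)$.
\end{lemma}

\begin{proof}
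For the second statement, Adam follows the path. Let $i$ be the least index that Eve picks infinitely often. Then $g_{\pi(i)}$ is visited infinitely often and $b_{\pi(i)}$ is not.

For the first statement, Eve compares the label of each offer taken with the label of the previous one. If they differ, she picks the first position at which they differ. Otherwise she passes if she can, and picks $k$ if she cannot. If the label changes finitely often, the play is eventually a $\pi$-path, and so it eventually avoids all $g_j$.

If not, let $i$ be the least position whose entry changes infinitely often. Eventually the set $J$ of entries at positions $i,\dots,k$ is constant, and only states $g_j$ with $j\in J$ are visited. From then on, whenever the $i$-th entry changes, Eve picks $i$, and the play visits $b_j$ for all $j\in J$ except the new entry. Two consecutive changes give different new entries. So every $b_j$ with $j\in J$ is visited infinitely often.
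\end{proof}

By a \emph{nondeterministic Muller automaton} we mean one in which the acceptance of a run depends only on the set of transitions taken infinitely often. This covers B\"uchi, parity, Rabin, Streett and Emerson--Lei automata, with conditions of any size.

\begin{lemma}
\label{lem:anytarget}
Every nondeterministic Muller automaton for $\scrL(\calS)$ has at least $(n!)^{k!}$ states.
\end{lemma}

\begin{proof}
A \emph{profile} $r$ assigns a bijection $r_\pi:Q\to[1..n]$ to each permutation $\pi$. There are $M=(n!)^{k!}$ profiles. The \emph{descent word} of $r$ has one round at each $q\in Q$. For every $\pi$, this round lists the unmarked offer $(\pi,q)$ and the marked offers $(\pi,q')$ with $r_\pi(q')<r_\pi(q)$.

For a permutation $\pi$ and distinct $q,q'\in Q$, the \emph{swap word} consists of three rounds of unmarked offers:
\begin{itemize}
\item at $q$, the offers $(\pi',q_*)$ for all $\pi'$;
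\item at $q'$, the offer $(\pi,q)$ and the offers $(\pi',q')$ for $\pi'\ne\pi$;
\item at $q_*$, the offer $(\pi,q')$ and the offers $(\pi',q)$ for $\pi'\ne\pi$.
\end{itemize}
It exchanges $q$ and $q'$ on $\pi$-paths, and acts as the identity of $Q$ on $\pi'$-paths for $\pi'\ne\pi$.

List the profiles cyclically as $r^1,\dots,r^M$. Let $u_i$ be the descent word of $r^i$, followed by swap words that move each $\pi$-path from $q$ to the state $q'$ with $r^{i+1}_\pi(q')=r^i_\pi(q)$. Let $w=\mathit{start}\,(u_1\cdots u_M)^\omega$. Once a $\pi$-path in $w$ has taken an offer, it is in $Q$ at all later boundaries of the words $u_i$. Its value under the current bijection never increases, and it decreases with every marked offer. So $w\in\scrL(\calS)$ by Lemma~\ref{lem:offers}.

Take an accepting run on $w$ of an automaton with fewer than $M$ states. For some $i\ne j$, one state $p$ occurs infinitely often at the start of $u_i$ and infinitely often at the start of $u_j$. From a late part of the run, cut a cycle at $p$ between two starts of $u_i$ that uses exactly the recurring transitions. Cut another such cycle between two starts of $u_j$. Let $v$ and $v'$ be their labels. The automaton accepts $\mathit{start}\,u(vv')^\omega$, where $u$ is a product of words $u_l$.

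Since $r^i\ne r^j$, there are $\pi,q,q'$ with $r^i_\pi(q)>r^i_\pi(q')$ and $r^j_\pi(q')>r^j_\pi(q)$. In $v$, a $\pi$-path can take the marked offer from $q$ to $q'$ in the first descent word, and unmarked offers afterwards. It ends in $q'$, because $v$ returns to the profile $r^i$. In the same way, $v'$ leads from $q'$ to $q$. Unmarked offers with label $\pi$ permute $Q$ along $u$, so some state of $Q$ leads to $q$. By Lemma~\ref{lem:offers}, $\calS$ rejects the word, a contradiction.
\end{proof}

\begin{theorem}
\label{thm:state}
Removing alternation from state-based Streett automata with $n$ states and $k\ge1$ pairs costs $2^{\Theta(k!\,n\lg n)}$ states for $k\le n/4$, and $2^{2^{\Theta(n\lg n)}}$ states for $k>n/4$. The upper bounds are attained by B\"uchi automata. The lower bounds hold for nondeterministic Muller automata and alphabets of size $O(n)$.
\end{theorem}

\begin{proof}
Let $k_0=\min(k,\lfloor n/4\rfloor)$ and $n_0=n-2k_0-3\ge n/2-3$. Lemma~\ref{lem:anytarget} gives the lower bound $(n_0!)^{k_0!}$, with any unused pairs left empty. The first upper bound follows from Theorem~\ref{thm:streett}, after adding an empty pair if $k=1$. For the second, use the states themselves as colors. A Zielonka tree on $n$ colors has at most $n!$ leaves~\cite{DJW97}, so $z\le(n+1)!$. Now apply Theorem~\ref{thm:upper} and~\eqref{eq:crude}.
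\end{proof}

\section{Nonemptiness}
\label{sec:nonemptiness}

In Section~\ref{sec:streett}, Adam had to settle on a permutation. We now make him settle on a binary address, which lets a small automaton compare cells that are exponentially far apart. The pairs of opposite literals used below go back to Emerson and Jutla~\cite{EJ99}, and the chain of accepting sets resembles a construction of Hunter and Dawar~\cite{HD05}.

We reduce from the exponential corridor tiling problem, which is \textsc{ExpSpace}-complete (see~\cite{vEB97}). An instance gives a finite set of tiles, horizontal and vertical compatibility relations, an initial tile, a final tile, and a number $\ell\ge1$ in unary. A \emph{tableau} is a finite nonempty sequence of horizontally compatible rows of $2^\ell$ tiles, whose first row starts with the initial tile and whose last row starts with the final tile. The question is whether some tableau is also vertically compatible.

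\begin{theorem}
\label{thm:expspace}
Nonemptiness is \textsc{ExpSpace}-complete for state-based alternating Streett automata, and for alternating Muller automata whose accepting sets of states are listed explicitly.
\end{theorem}

\begin{proof}
The states of the automaton of Theorem~\ref{thm:upper} have descriptions of exponential length, and its transitions can be checked in exponential space. A search for a reachable accepting cycle, with Savitch's theorem, gives the upper bound.

For hardness, use the colors $e$ and $(i,b)$, where $i\in[1..\ell]$ and $b\in\{0,1\}$. Put
\[
E_i=\{e\}\cup\{(j,b)\mid j\ge i,\ b\in\{0,1\}\},\qquad M_{i,b}=E_i\setminus\{(i,1-b)\}.
\]
The reduction works for any condition that accepts $\emptyset,E_1,\dots,E_\ell$ and rejects $\{e\}$ and all $M_{i,b}$. One such condition is $\calF_0=\{\emptyset,E_1,\dots,E_\ell\}$. Another is given by $2\ell+1$ Streett pairs, which say that $(i,b)$ requires $(i,1-b)$ and that $e$ requires $(\ell,0)$.

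Encode a cell by its tile followed by its column number, written with $\ell$ bits. Separate rows by $\#$ and end each tableau with $\$$. The automaton is the conjunction of three parts.

The first part emits no colors and moves to $\false$ when it finds a local error. It checks the syntax, the horizontal relation, the initial and final tiles, and that the column numbers in each row count from $0$ to $2^\ell-1$. For the count, it sends one conjunctive copy per bit to the next cell, carrying the expected value of that bit. Polynomially many states suffice. The second part emits $E_\ell$ on $\$$ and $\{e\}$ on all other letters. Together, these two parts accept exactly the infinite sequences of tableaux.

In the third part, Adam may wait or start a \emph{challenge} at any cell, which emits $\{e\}$. The automaton remembers the tile of that cell. Adam must then select, in the next row of the same tableau, a cell whose tile is vertically incompatible with the remembered one. If he does not, he loses. While the column numbers of the two selected cells are read, Eve may \emph{flag} any of their bits. Flagging an $i$-th bit of value $b$ emits $M_{i,b}$. After the second number, Adam may again wait or start a challenge. No other colors are emitted.

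Suppose that some tableau is vertically compatible, and repeat it forever. The two cells of each completed challenge then lie in different columns. Eve keeps a vector $v\in\{0,1\}^\ell$. She flags an $i$-th bit exactly when it differs from $v_i$, and then updates $v_i$. So she flags at least once in every completed challenge, and her flags at each position alternate in value. If an infinite play has finitely many challenges, no color recurs. Otherwise the recurring colors form $E_i$, where $i$ is the least position flagged infinitely often. The word is accepted.

Suppose that every tableau has a vertical error. In any infinite sequence of tableaux, some column, with bits $a_1\cdots a_\ell$, contains infinitely many errors. Adam challenges infinitely many of these errors, and nothing else. If Eve flags finitely often, the recurring colors form $\{e\}$. Otherwise they form $M_{i,a_i}$, where $i$ is the least position flagged infinitely often. So the language is empty.

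Only polynomially many outcomes occur. Taking them as the states gives a state-based automaton, say with state set $S$ and alphabet $\Sigma$. This proves hardness for Streett automata.

For an explicit table, we must also control which states recur. Add one state for each color, and form a word $u$ of fresh letters with deterministic transitions as follows. For each $s\in S$ in turn, a segment of $u$ leads $s$ through the states of its colors and back to $s$, while all other states of $S$ wait. Then come $|S|$ copies of a letter that permutes $S$ cyclically. Plays on $a_0ua_1u\cdots$ correspond to the old plays on $a_0a_1\cdots$. Their recurring states are exactly those of $S$ together with the old recurring colors. Conjoin this automaton with a deterministic cycle that checks that the input lies in $(\Sigma u)^\omega$. The table lists the state set of the cycle and the $\ell+1$ sets $S\cup F$ with $F\in\calF_0$. The result has polynomial size, and it is nonempty exactly when the old automaton is.
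\end{proof}

\section{Concluding Remarks}
\label{sec:conclusion}

The Rabin and Streett conditions have the same Zielonka tree, with the roles of the nodes exchanged. In the first case, each state chooses one of the $k!$ branches, which leads to the count $n!\,(k!)^n$ of Cai and Zhang. In the second, each branch carries its own order of the states, which leads to $(n!)^{k!}$. Theorem~\ref{thm:main} shows that this way of counting gives the true cost for every Muller condition.

Some finer questions remain. The two sides of Theorem~\ref{thm:main} differ by a factor $O(n^2z)$. Its lower bound uses colors on transitions, large alphabets and B\"uchi output. For state-based input or Muller output, we have determined the cost in the Streett case only to the precision of Theorem~\ref{thm:state}. Finally, the upper bound uses the fact that a word gives a game with at most $n$ vertices on each level, so it does not carry over to trees.

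\begin{thebibliography}{99}
\small
\bibitem{BKLS20} U.~Boker, D.~Kuperberg, K.~Lehtinen, and M.~Skrzypczak. On succinctness and recognisability of alternating good-for-games automata. arXiv:2002.07278, 2020.
\bibitem{BKR10} U.~Boker, O.~Kupferman, and A.~Rosenberg. Alternation removal in B\"uchi automata. In \emph{ICALP}, 2010.
\bibitem{CZ11a} Y.~Cai and T.~Zhang. A tight lower bound for Streett complementation. In \emph{FSTTCS}, 2011.
\bibitem{CZ11b} Y.~Cai and T.~Zhang. Tight upper bounds for Streett and parity complementation. In \emph{CSL}, 2011.
\bibitem{CZL09} Y.~Cai, T.~Zhang, and H.~Luo. An improved lower bound for the complementation of Rabin automata. In \emph{LICS}, 2009.
\bibitem{DK08} C.~Dax and F.~Klaedtke. Alternation elimination by complementation. In \emph{LPAR}, 2008.
\bibitem{DJW97} S.~Dziembowski, M.~Jurdzi\'nski, and I.~Walukiewicz. How much memory is needed to win infinite games? In \emph{LICS}, 1997.
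\bibitem{vEB97} P.~van Emde Boas. The convenience of tilings. In \emph{Complexity, Logic, and Recursion Theory}. Marcel Dekker, 1997.
\bibitem{EJ99} E.~A. Emerson and C.~S. Jutla. The complexity of tree automata and logics of programs. \emph{SIAM J. Comput.}, 29, 1999.
\bibitem{FJPS26} E.~Filiot, A.~Joseph, G.~A. P\'erez, and S.~Sunny. A theory of Hanoi omega-automata and games. arXiv:2604.24231, 2026.
\bibitem{FKV06} E.~Friedgut, O.~Kupferman, and M.~Y. Vardi. B\"uchi complementation made tighter. \emph{Int. J. Found. Comput. Sci.}, 17, 2006.
\bibitem{GH82} Y.~Gurevich and L.~Harrington. Trees, automata, and games. In \emph{STOC}, 1982.
\bibitem{HJP26} D.~Hausmann, M.~Jurdzi\'nski, and N.~Piterman. Solving Streett and Emerson-Lei games with universal trees. arXiv:2608.16500, 2026.
\bibitem{HLS24} V.~Havlena, O.~Leng\'al, and B.~\v{S}mahl\'ikov\'a. Complementation of Emerson-Lei automata. arXiv:2410.11644, 2024.
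\bibitem{HD05} P.~Hunter and A.~Dawar. Complexity bounds for regular games. In \emph{MFCS}, 2005.
\bibitem{Kla91} N.~Klarlund. Progress measures for complementation of $\omega$-automata with applications to temporal logic. In \emph{FOCS}, 1991.
\bibitem{KV01} O.~Kupferman and M.~Y. Vardi. Weak alternating automata are not that weak. \emph{ACM Trans. Comput. Log.}, 2, 2001.
\bibitem{Lod99} C.~L\"oding. Optimal bounds for transformations of $\omega$-automata. In \emph{FSTTCS}, 1999.
\bibitem{Mar75} D.~A. Martin. Borel determinacy. \emph{Ann. of Math.}, 102, 1975.
\bibitem{Mic88} M.~Michel. Complementation is more difficult with automata on infinite words. Manuscript, CNET, Paris, 1988.
\bibitem{MH84} S.~Miyano and T.~Hayashi. Alternating finite automata on $\omega$-words. \emph{Theoret. Comput. Sci.}, 32, 1984.
\bibitem{MS95} D.~E. Muller and P.~E. Schupp. Simulating alternating tree automata by nondeterministic automata: New results and new proofs of the theorems of Rabin, McNaughton and Safra. \emph{Theoret. Comput. Sci.}, 141, 1995.
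\bibitem{PP06} N.~Piterman and A.~Pnueli. Faster solutions of Rabin and Streett games. In \emph{LICS}, 2006.
\bibitem{Saf92} S.~Safra. Exponential determinization for $\omega$-automata with strong-fairness acceptance condition. In \emph{STOC}, 1992.
\bibitem{SV89} S.~Safra and M.~Y. Vardi. On $\omega$-automata and temporal logic. In \emph{STOC}, 1989.
\bibitem{SS78} W.~J. Sakoda and M.~Sipser. Nondeterminism and the size of two way finite automata. In \emph{STOC}, 1978.
\bibitem{Sch09} S.~Schewe. B\"uchi complementation made tight. In \emph{STACS}, 2009.
\bibitem{Yan08} Q.~Yan. Lower bounds for complementation of $\omega$-automata via the full automata technique. \emph{Log. Methods Comput. Sci.}, 4, 2008.
\bibitem{Zie98} W.~Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. \emph{Theoret. Comput. Sci.}, 200, 1998.
\end{thebibliography}

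\appendix
\section{Proofs}
\label{sec:proofs}

We prove Lemmas~\ref{lem:certificate} and~\ref{lem:counting}. The first proof follows Zielonka's analysis of Muller games~\cite{Zie98}. The bounded width of a $\Delta$-game makes the decomposition finite and its shape eventually constant.

\begin{proof}[Proof of Lemma~\ref{lem:certificate}]
Both directions are by induction on $|D|$.

\medskip\noindent\emph{From a certificate to a strategy.}
We may assume that the levels are the sets $X_t$ and that the options are exactly the sets $\Out(Z,f_{t+1},Y)$ of the certificate, since the actual game is at least as good for Eve. Each component, or odd block, of the rankings $f_t$ defines a game of the same form and of smaller type. By induction, Eve wins these smaller games from every vertex.

If $D$ is an accepting leaf, Eve always has an option and every infinite play is accepting.

Let $D$ be accepting, with children $D_1,\dots,D_m$. Eve keeps an index $j$ and follows a winning strategy for the $j$-th smaller game. Adam can leave that game only by emitting a set not contained in $D_j$. When he does, she advances $j$ cyclically and starts afresh. If this happens finitely often, she wins. Otherwise the recurring colors lie in $D$ but in no $D_j$, so they form an accepting set.

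Let $D$ be rejecting. In a zone, Eve takes the only option. On entering an odd block, she starts a winning strategy for its game. The rank never increases, and the play cannot stay in a zone forever because $d_Z$ decreases. So an infinite play eventually stays in one odd block, and she wins it.

\medskip\noindent\emph{From a strategy to a certificate.}
Suppose that Eve wins a game $\scrG$ of type $D$ from every vertex. If $D$ is an accepting leaf, the only requirement is that every vertex has an option, and this holds.

Let $D$ be accepting, with children $D_1,\dots,D_m$. For each $j$, delete from all options the outcomes whose colors are not contained in $D_j$. This restricts only Adam, so the resulting game of type $D_j$ has a certificate with domains $V_t$. From the largest of their starting levels on, the tuple of these certificates is a certificate for $\scrG$.

Let $D$ be rejecting. We partition $V$ into sets $U_0,U_1,\dots$, and write $U_{<i}$ for the union of those before $U_i$.

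For even $i$, build $U_i$ in stages $0,1,2,\dots$. A vertex outside $U_{<i}$ enters $U_i$ as soon as it has an option whose outcomes all lead into $U_{<i}$ or to vertices of earlier stages. Options are finite. Hence, after all stages, each option of each remaining vertex has an outcome that leads to a remaining vertex. If no vertex remains, we stop.

Otherwise let $\scrG'$ be the game on the remaining vertices, with all outcomes that lead into $U_{<i+1}$ deleted. Its options are nonempty, and Eve wins it from every vertex. In particular $D$ is not a leaf, because Adam is never stuck. For each child $D'$, obtain $\scrG'[D']$ by discarding the options that contain an outcome with colors not contained in $D'$.

We claim that Eve wins some $\scrG'[D']$ from some vertex. If not, Adam wins each of these games from every vertex. He can then play $\scrG'$ as follows. He follows his strategy for $\scrG'[D']$ until Eve picks a discarded option. Then he emits a set not contained in $D'$, and passes to the next child in a cyclic order. Either he eventually follows one winning strategy, or the recurring colors lie in no child of $D$ and form a rejecting set. So he wins $\scrG'$, a contradiction.

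Let $U_{i+1}$ be Eve's nonempty winning region in such a game $\scrG'[D']$. Keep only the options of $\scrG'[D']$ that lead entirely into $U_{i+1}$. This gives a game of type $D'$ that she wins from every vertex, and by induction it has a certificate. Each of its vertices has a nonempty option, so $U_{i+1}$ meets every sufficiently late level.

The sets with odd index are disjoint, so there are at most $n$ of them, and the process stops. Choose $t_0$ such that they all meet every level from $t_0$ on, and such that all their certificates have started. Let the blocks of $f_t$ be the levels of the sets $U_i$, with the subrankings just obtained. On the even blocks, let $d_Z$ be the stage number. The outcomes deleted in forming $\scrG'$ lead to lower blocks, so they belong to the relevant sets $\Exit(Z,f_{t+1})$. We therefore have a certificate for $\scrG$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:counting}]
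Let $T_k(x)$ be the number of rankings with a given domain of size $x$ whose type is a given child of $C$. Then $S_0(x)=1$, $S_k(x)=T_k(x)^k$, and
\begin{equation}
\label{eq:T}
T_k(x)=\sum\frac{x!}{a_0!\cdots a_r!\;h_1!\cdots h_r!}\prod_{i=1}^rS_{k-1}(h_i).
\end{equation}
The sum is over $r\ge0$ and over sizes $a_i\ge0$ and $h_i\ge1$ with total $x$. Since $S_k(0)=P(0)=1$, we may assume $x\ge1$.

\medskip\noindent\emph{Two pairs.}
Take exponential generating functions in $\xi$, and put $u=e^\xi$. Equation~\eqref{eq:T} says that $\hat T_k=u/(1-u(\hat S_{k-1}-1))$. Hence
\[
\hat S_1=\hat T_1=\frac u{1+u-u^2},\qquad\hat T_2=\frac{u+u^2-u^3}{1+2u-u^2-u^3},
\]
and so $\hat T_2-1=(2u^2-u-1)+(u^3+u^2-2u)(\hat T_2-1)$. Put $t_x=T_2(x)/P(x)$ and $\eta_i=(3^i+2^i-2)\rho^i/i!$. Comparing coefficients gives
\[
t_x=(2^{x+1}-1)\frac{\rho^x}{x!}+\sum_{i=1}^{x-1}\eta_i\,t_{x-i}.
\]
The number $e^\rho=2\cos(2\pi/7)$ is a root of $u^3+u^2-2u-1$, so $\sum_{i\ge1}\eta_i=1$.

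We have $t_1=3\rho<2/3$. For $x\ge2$ the first term is at most $\frac23\eta_x$, because $4\cdot2^x+1\le2\cdot3^x$. By induction, $t_x\le2/3$ for all $x\ge1$. The recurrence also gives $t_x\ge(1-\sum_{i\ge x}\eta_i)\min_{1\le y<x}t_y$ for $x\ge2$. These tails of $\sum\eta_i$ are less than $1$ and have a finite sum, so the product of the factors is positive. Thus $t_x\ge\alpha$ for some constant $\alpha\in(0,1)$.

\medskip\noindent\emph{More pairs.}
The term with $r=1$ and $h_1=x$ shows that $T_k(x)\ge S_{k-1}(x)$. Hence $S_k(x)\ge T_2(x)^{k!}$, which is the lower bound.

For the upper bound we prove that $S_k(x)\le\frac49P(x)^{k!}$ for all $k\ge2$ and $x\ge1$. The case $k=2$ has just been shown. Let $k\ge3$, $\nu=(k-1)!\ge2$ and $\varepsilon=\rho^2<0.049$. Divide~\eqref{eq:T} by $P(x)^\nu$. The term with $r=0$ becomes at most $\varepsilon$. A term with $r\ge1$ and $y=\sum h_i$ becomes at most
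\[
\Big(\frac49\Big)^r\Big(\frac{\prod_ih_i!}{x!}\Big)^{\nu-1}\prod_{i=0}^r\frac{\rho^{\nu a_i}}{a_i!}
\ \le\ \Big(\frac49\Big)^r\,\frac{\prod_ih_i!}{y!}\,\prod_{i=0}^r\frac{\varepsilon^{a_i}}{a_i!}.
\]
We have $\sum_{h=1}^{y-1}\binom yh^{-1}\le2/3$ for all $y$. This is checked directly for $y\le5$, and for $y\ge6$ the sum is at most $2/y+(y-3)/\binom y2<4/y$. By induction on $r$, the sum of $\prod_ih_i!/y!$ over the compositions of $y$ into $r$ positive parts is at most $(2/3)^{r-1}$. Summing first over the $h_i$ and then over the $a_i$, we obtain
\[
\frac{T_k(x)}{P(x)^\nu}\le\varepsilon+\sum_{r\ge1}\Big(\frac49\Big)^r\Big(\frac23\Big)^{r-1}e^{(r+1)\varepsilon}
=\varepsilon+\frac{\frac49e^{2\varepsilon}}{1-\frac8{27}e^{\varepsilon}}<0.761 .
\]
Therefore $S_k(x)/P(x)^{k!}<0.761^3<4/9$.
\end{proof}

\end{document}
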